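\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Canonical curves: Aronhold's theorem in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Aronhold's theorem, seven suitable bitangents are enough to recover a plane quartic, and they can be prescribed freely. In genus $g$, Caporaso and Sernesi showed that a general canonical curve is determined by the totality of its $2^{g-1}(2^g-1)$ theta hyperplanes. We prove that any $g^8$ of them determine the curve and that, for large $g$, almost any $2g+9\log_2g$ of them do. No knowledge of their characteristics or contact points is required. The second bound is optimal up to a factor $2+o(1)$: in every genus, $g+4$ general hyperplanes are theta hyperplanes of a finite, nonzero number of canonical curves, and this number exceeds one when $g\ge4$.
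\end{abstract}
\maketitle

\section{Introduction}

A smooth plane quartic has $28$ bitangents, but depends on only $14$ parameters. Aronhold's theorem accounts for the difference. Seven general lines form an Aronhold system of bitangents of exactly one quartic, so the other $21$ bitangents are functions of them (cf. \cite[Chapter 6]{Do}). Dalla Piazza, Fiorentino and Salvati Manni \cite{DFS} expressed the dependence among the bitangents through theta functions: once suitably rescaled, they are the entries of a symmetric $8\times8$ matrix of rank four, whose rows are Aronhold systems.

The same questions can be asked in any genus $g\ge3$. We work over $\C$. A \emph{canonical curve} is a smooth non-hyperelliptic curve $C\subset\PP^{g-1}$ of genus $g$, embedded by its canonical system. A \emph{theta hyperplane} of $C$ is a hyperplane cutting a divisor $2D$ with $h^0(D)=1$. The general curve has
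$$N=2^{g-1}(2^g-1)$$
of them. A set of theta hyperplanes of $C$ \emph{determines} $C$ if no other canonical curve in $\PP^{g-1}$ has all its members among its theta hyperplanes.

Caporaso and Sernesi \cite{CS1,CS2} proved that general canonical curves are distinguished by their full sets of theta hyperplanes. Lehavi \cite{Le1} extended this to all smooth quartics, and Grushevsky and Salvati Manni \cite{GSM} proved an analogue for the gradients of the odd theta functions of a general abelian variety. When the characteristics of the hyperplanes are given, reconstruction formulas are known up to genus $7$; see \cite{Le2,HPS,CL} and the references in \cite{CL}. For arbitrary genus, the results we know use all $N$ hyperplanes, although the curve depends on only $(g-1)(g+4)$ parameters, as many as $g+4$ hyperplanes do.

Our aim is to find how many theta hyperplanes are really needed. We prove the following.
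\begin{itemize}
\item[(A)] \emph{For every $g\ge3$, $g+4$ general hyperplanes of $\PP^{g-1}$ are theta hyperplanes of a finite, nonzero number of canonical curves. For large $g$ one can also prescribe their characteristics, provided they are essentially independent. For $g\ge4$, no $g+4$ theta hyperplanes determine the general curve} (Theorem \ref{free}, Proposition \ref{count}, Corollary \ref{lower}).
\item[(B)] \emph{A general canonical curve is determined by any $g^8$ of its theta hyperplanes} (Theorem \ref{any}).
\item[(C)] \emph{For large $g$, a general canonical curve is determined by all but a fraction $2^{6-g}$ of the sets of $\lceil2g+9\log_2g\rceil$ of its theta hyperplanes} (Theorem \ref{most}).
\end{itemize}
Thus the least number of theta hyperplanes determining the general curve grows linearly with $g$. By Gale duality, (A) also gives a generically finite correspondence between curves of genus $g$ and sets of $g+4$ points in $\PP^3$ up to projectivities. For $g=3$ and an Aronhold system, these are seven points of a Cayley octad.

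We obtain (A) by attaching elliptic tails. For (B) we form a matrix with one row for each theta hyperplane, recording how the hyperplane moves with the curve. Its rank is less than $g^4$, and each tangent line of the curve gives a linear relation among its columns. The double transitivity of the monodromy forces a relation which holds in $g^8$ rows to hold in all of them, and this reduces (B) to the theorem of Caporaso and Sernesi. Statement (C) follows from (B) and an estimate for the number of curves in (A).

\section{Acknowledgments}

Several ideas are borrowed. Lemma \ref{uniform} adapts Forster's method \cite{Fo}, with the normalization of Kempf and Ness \cite{KN}, and is close in spirit to the rank bounds for design matrices of \cite{BDWY}. The identity of Proposition \ref{cube} is a form of the level two null vector equation for the free fermion \cite{BPZ}; we prove it directly. Recovering a variety from first order variations is the principle of the generic Torelli theorems (cf. \cite{Don}). Weil--Petersson volumes were used to bound the degree of the Jacobian locus by Grushevsky \cite{Gr}.

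\section{Systems of characteristics}

We regard a characteristic of genus $g$ as a quadratic form $q$ on $\F_2^{2g}$ whose polar form is the symplectic form $\la\ ,\ \ra$. Its parity is its Arf invariant. Characteristics form an affine space, with $(q+u)(v)=q(v)+\la u,v\ra$, and $q+u$ has the parity of $q$ exactly when $q(u)=0$. The group $\Sp(2g,\F_2)$ is doubly transitive on the $N$ odd characteristics (cf. \cite[Chapter 5]{Do}).

\begin{definition}
A \emph{system} is a tuple $J=(q_1,\dots,q_m)$ of odd characteristics which is essentially independent, that is, such that the vectors $u_i=q_i-q_1$, $2\le i\le m$, are linearly independent. Its \emph{Gram matrix} is $B(J)=(\la u_i,u_j\ra)_{2\le i,j\le m}$. The system is \emph{full} if $m=g+4$.
\end{definition}

Since $q_1(u_i)=0$, Witt's extension theorem shows that two systems of genus $g$ are conjugate under $\Sp(2g,\F_2)$ if and only if they have the same Gram matrix. Aronhold sets are full systems of genus $3$.

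Let $P$ be a symplectic plane with basis $\eta_2,\eta_3$. Denote by $\ve_1,\ve_2,\ve_3,\ve_0$ the characteristics on $P$ whose values on $(\eta_2,\eta_3)$ are $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$. Only $\ve_0$ is odd.

Let $g\ge4$. Take a full system $J=(q_1,\dots,q_{g+3})$ and an even characteristic $q$, both of genus $g-1$, and distinct indices $a,b,c\in\{2,\dots,g+3\}$. Put $k(a)=k(b)=2$, $k(c)=3$, and $k(i)=1$ otherwise. Then
\begin{equation}\label{ext}
J^+=(q_1\oplus\ve_{k(1)},\ \dots,\ q_{g+3}\oplus\ve_{k(g+3)},\ q\oplus\ve_0)
\end{equation}
consists of $g+4$ odd characteristics of genus $g$.

\begin{definition}
If $J^+$ is essentially independent, we call it an \emph{extension} of $J$, and we call $J$ a \emph{reduction} of $J^+$ along $(a,b;c)$.
\end{definition}

One obtains $B(J)$ from $B(J^+)$ by deleting the last row and column and changing the entries $(a,c)$, $(b,c)$, $(c,a)$, $(c,b)$. This change has rank two, so a reduction lowers the rank by at most four.

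\begin{lemma}\label{many}
For fixed $J,a,b,c$, the extensions of $J$ have at least $2^g$ distinct Gram matrices.
\end{lemma}

\begin{proof}
The first $g+3$ members of \eqref{ext} are essentially independent. Their affine span has $2^{g+2}$ elements and maps onto the four characteristics of $P$, so $2^g$ of its elements restrict to $\ve_0$. There are more than $2^{2g-3}$ even $q$, hence at least $2^{2g-3}-2^g\ge2^{2g-4}$ of them give an extension. The last row of $B(J^+)$ determines the $g+2$ numbers $\la u_i,q-q_1\ra$, so it arises from at most $2^{g-4}$ values of $q$.
\end{proof}

\begin{lemma}\label{reduce}
Let $I$ be a full system of genus $g\ge4$, and let $a,b,c\in\{2,\dots,g+3\}$ be distinct. Then $I$ has a reduction along $(a,b;c)$ in each of the following cases:
\begin{itemize}
\item[(i)] $\rk B(I)\ge12$;
\item[(ii)] for some further index $e\in\{2,\dots,g+3\}$, the rows $a,b,c,e,g+4$ of $B(I)$ are equal.
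\end{itemize}
In case {\rm(ii)} the reduction raises the rank by two.
\end{lemma}

\begin{proof}
Write $I=(q_1,\dots,q_{g+4})$ and let $U$ be the span of the $u_i$. We look for vectors $\eta_2,\eta_3$ such that
\begin{equation}\label{lin}
\begin{aligned}
\la\eta_2,u_i\ra=1&\iff i\in\{a,b,g+4\},\\
\la\eta_3,u_i\ra=1&\iff i\in\{c,g+4\},
\end{aligned}
\end{equation}
\begin{equation}\label{quad}
q_1(\eta_2)=0,\qquad q_1(\eta_3)=0,\qquad\la\eta_2,\eta_3\ra=1,
\end{equation}
and whose span $P$ satisfies $P\cap U=0$. The restrictions of the $q_i$ to $P$ are then as in \eqref{ext}, and the restrictions of $q_1,\dots,q_{g+3}$ to $P^\perp$ form the required system.

(i) A complement $W$ of $U\cap U^\perp$ in $U^\perp$ is nondegenerate of dimension $\rk B(I)-6\ge6$. Choose a solution of \eqref{lin} in $W^\perp\supset U$. The form $q_1|_W$ has Witt index at least two, so $W$ contains two orthogonal hyperbolic pairs $(x,x')$, $(y,y')$ on whose members $q_1$ vanishes. Add $x+\alpha x'$ to $\eta_2$ and $y+\beta y'+\gamma x'$ to $\eta_3$. This preserves \eqref{lin} and changes the three quantities in \eqref{quad} by $\alpha,\beta,\gamma$, so we can achieve \eqref{quad}. As $P$ projects injectively to $W$, we have $P\cap U=0$.

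(ii) The vectors $r=u_a+u_e$ and $r'=u_c+u_e$ lie in $U\cap U^\perp$, and $q_1(r)=q_1(r')=0$. Any solution of \eqref{lin} has
$$\la\eta_2,r\ra=\la\eta_3,r'\ra=1,\qquad\la\eta_2,r'\ra=\la\eta_3,r\ra=0,$$
which implies $P\cap U=0$. Adding $r$ to $\eta_2$, $r'$ to $\eta_3$, or $r'$ to $\eta_2$ preserves \eqref{lin} and changes only the first, the second, or the third quantity in \eqref{quad}. So \eqref{quad} can be achieved.

Deleting the last row and column does not change the rank, since that row is repeated. In the coordinates $x_i$ dual to the $u_i$, the reduction then adds the form $(x_a+x_b)\wedge x_c$. The vectors $r,r'$, which were in the radical, now span a symplectic plane. Its orthogonal complement is $\{x_a+x_b=x_c=0\}$, where the form is unchanged. Hence the rank goes up by two.
\end{proof}

\begin{prop}\label{steer}
Let $J_0$ be a full system of genus $h$ with $\rk B(J_0)\ge14$. If $g$ is large enough, every full system of genus $g$ can be brought to a conjugate of $J_0$ by reorderings and reductions.
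\end{prop}

\begin{proof}
Put $s=h+3$ and $\rho=12+4\binom s2$. A matrix over $\F_2$ of rank less than $\rho$ has fewer than $2^\rho$ distinct rows, so five of its rows are equal if its size is large. Hence at most $\rho/2$ applications of Lemma \ref{reduce}(ii), each after a reordering, make the rank at least $\rho$.

Call the upper left $s\times s$ block the corner. A reduction with $a,c$ inside the corner and $b$ outside changes just one symmetric pair of its entries. At most $\binom s2$ such steps turn the corner into $B(J_0)$. Lemma \ref{reduce}(i) allows them, because the rank stays at least $12$. If the genus reached differs from $h$ by an odd number, reduce once more with $a,b,c$ outside the corner. So far the number of steps is bounded in terms of $h$.

Finally, reduce down to genus $h$ along one fixed triple inside the corner. The corner alternates between $B(J_0)$ and a matrix of rank at least $12$, so Lemma \ref{reduce}(i) always applies. The number of these steps is even, and we end with the Gram matrix $B(J_0)$.
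\end{proof}

\section{Theta functions and theta hyperplanes}

Let $\K$ be the variety of canonical curves in $\PP^{g-1}$. It is smooth and irreducible of dimension $(g-1)(g+4)$, and ``general'' refers to a dense Zariski open subset of it. On a general curve every theta characteristic has $h^0\le1$. Over this open set, the level two structures form an irreducible \'etale Galois cover $\K(2)$ with group $\Sp(2g,\F_2)$. Each odd characteristic $q$ defines a morphism $H_q\colon\K(2)\to(\PP^{g-1})^\vee$. For a tuple $J$ of odd characteristics we set $\pi_J=(H_q)_{q\in J}$.

In the coordinates given by normalized differentials, the coefficients of $H_q$ are the entries of $\grad_z\theta_q(\tau,0)$, where $\tau$ is the period matrix. These $N$ vectors span $\C^g$, and the determinant of any $g$ of them is a modular form of weight $g/2+1$ for $\Gamma_g(4,8)$ (cf. \cite{GSM}).

We shall use the following theorem (\cite{CS1} for $g=3$, \cite[Theorem 6.1.1]{CS2} for $g\ge4$).

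\begin{theorem}[Caporaso--Sernesi]\label{CS}
Two general canonical curves with the same set of theta hyperplanes are equal.
\end{theorem}

\begin{lemma}\label{strata}
A hyperplane which cuts on a general canonical curve a divisor without simple points is a theta hyperplane.
\end{lemma}

\begin{proof}
Curves with a canonical divisor supported at $k$ points depend on $2g-2+k$ moduli (cf. \cite{KZ}). On a general curve, therefore, $k\ge g-1$. If no point is simple, all multiplicities equal $2$.
\end{proof}

Next we compute a limit of theta hyperplanes. For $\sigma$ in the upper half plane and $k=1,2,3$, set $e_k=\theta_{\ve_k}''(\sigma,0)/\theta_{\ve_k}(\sigma,0)$. Up to a common additive constant, the $-e_k$ are the values of $\wp$ at the half periods. So $(e_3-e_1)/(e_2-e_1)$ takes every complex value other than $0$ and $1$.

\begin{lemma}\label{tail}
Let $J^+$ be as in \eqref{ext}. Let $w_1,\dots,w_{g+3}$ be equations of the theta hyperplanes with characteristics $J$ of a general canonical curve $C_0$ of genus $g-1$, and let $x\in\C^{g-1}$ represent a point of $C_0$. For every $\sigma$, the closure of the image of $\pi_{J^+}$ contains the tuple of hyperplanes with coefficients
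$$\bigl(w_i,\ (e_{k(i)}-e_1)\,w_i(x)\bigr),\quad 1\le i\le g+3,\qquad\text{and}\qquad(0,1).$$
\end{lemma}

\begin{proof}
The image is invariant under projectivities, so we may assume $w_i=\grad_z\theta_{q_i}(\tau,0)$, with $\tau$ the period matrix of $C_0$. Attach the elliptic curve of period $\sigma$ to $C_0$ at $[x]$ and smooth the node with parameter $t$. By \cite[Chapter III]{Fa} and \cite{Ya}, after rescaling $t$ the period matrix is
$$\begin{pmatrix}\tau_t&y_t\\{}^ty_t&\sigma_t\end{pmatrix},\qquad\tau_t\to\tau,\quad\sigma_t\to\sigma,\quad y_t/t\to2\pi i\,x.$$
Expanding the theta series in $y_t$, we see that $\theta_{q_i\oplus\ve}$ at $(z,\zeta)$ equals
$$\theta_{q_i}(\tau_t,z)\,\theta_\ve(\sigma_t,\zeta)+\frac1{2\pi i}\bigl(y_t\cdot\grad_z\theta_{q_i}(\tau_t,z)\bigr)\,\theta_\ve'(\sigma_t,\zeta)+O(t^2).$$
Hence the first $g+3$ gradients at the origin are proportional to
$$\bigl(w_i+o(1),\ t\,e_{k(i)}w_i(x)+o(t)\bigr).$$
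The last one tends to $(0,\theta_q(\tau,0)\theta'_{\ve_0}(\sigma,0))\ne0$. Now apply the linear map $(w,s)\mapsto(w,\ s/t-e_1w(x))$ and let $t\to0$.
\end{proof}

The monodromy will be used through the following uniform position statement. Its bound does not depend on the number of vectors.

\begin{lemma}\label{uniform}
Let $p_1,\dots,p_n$ be nonzero vectors spanning $\C^r$, $r\ge2$. Suppose that a doubly transitive group $G$ of permutations of the indices takes spanning subsets to spanning subsets. Then every subset with more than $(r-1)^2$ elements spans $\C^r$.
\end{lemma}

\begin{proof}
The translates under $G$ of a basis are bases, and they cover all indices equally often. By Hadamard's inequality, $\prod_i\|Ap_i\|$ is therefore bounded away from zero for $A\in{\rm SL}(r,\C)$. So the closure of the orbit of $p_1\otimes\dots\otimes p_n$ contains a nonzero tensor $p'_1\otimes\dots\otimes p'_n$ of least norm. A set of indices which does not span for the $p_i$ does not span for the $p_i'$, this condition being closed and invariant.

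Let $\Pi_i$ be the orthogonal projection onto $\C p'_i$, and put $A_i=\Pi_i-\frac1r{\rm Id}$. Differentiating the norm along traceless Hermitian matrices gives $\sum_iA_i=0$. In the Hilbert--Schmidt norm, $\|A_i\|^2=(r-1)/r$.

Let $I$ be a non-spanning set with $m$ elements, and put $X_\gamma=\sum_{i\in\gamma I}A_i$. By double transitivity and $\sum_iA_i=0$,
$$\frac1{|G|}\sum_{\gamma\in G}\|X_\gamma\|^2=\left(\frac mn-\frac{m(m-1)}{n(n-1)}\right)\sum_i\|A_i\|^2\le\frac{m(r-1)}r.$$
On the other hand, a vector orthogonal to all $p_i'$, $i\in\gamma I$, is an eigenvector of $X_\gamma$ with eigenvalue $-m/r$. As $X_\gamma$ is Hermitian and traceless,
$$\|X_\gamma\|^2\ge\frac{m^2}{r^2}\left(1+\frac1{r-1}\right)=\frac{m^2}{r(r-1)}.$$
The two inequalities give $m\le(r-1)^2$.
\end{proof}

\begin{corollary}\label{indep}
On a general curve, the theta hyperplanes of a system of length $g$ are linearly independent.
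\end{corollary}

\begin{proof}
Otherwise there is a system $(q_1,\dots,q_{k+1})$, with $k\le g-1$, such that $H_{q_{k+1}}$ lies in the span of $H_{q_1},\dots,H_{q_k}$ at the general point of $\K(2)$. By the Galois action, so does $H_q$ whenever $(q_1,\dots,q_k,q)$ is a system with the same Gram matrix.

Let $W$ be the orthogonal of $u_2,\dots,u_k$. The characteristics in question are the $q_{k+1}+v$ with $v\in W$ and $q_{k+1}(v)=0$, except for at most $2^{g-2}$ lying in the affine span of $q_1,\dots,q_k$. The space $W$ has dimension at least $g+2$, and its radical has dimension at most $g-2$. A quadratic form whose polar form has rank at least $4$ vanishes on at least $3/8$ of the vectors. So at least $5\cdot2^{g-2}>(g-1)^2$ theta hyperplanes fail to span. This contradicts Lemma \ref{uniform} with $r=g$.
\end{proof}

\section{Prescribing $g+4$ theta hyperplanes}

For a full system $J$, the source and the target of $\pi_J$ have the same dimension. We call $J$ \emph{free} if $\pi_J$ is dominant. This property is invariant under conjugation and reordering.

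\begin{prop}\label{step}
An extension of a free system is free.
\end{prop}

\begin{proof}
Let $J$ be free, and let $X$ be the closure of the image of $\pi_{J^+}$. Let $S=\{1,\dots,g+3\}\setminus\{a,b,c\}$, a set of $g$ indices. Let $\Delta$ be the irreducible hypersurface of the tuples whose members indexed by $S$ have a common point.

In suitable coordinates a general point of $\Delta$ consists of hyperplanes $(w_i,0)$ for $i\in S$, $(w_i,s_i)$ for $i=a,b,c$, and $(0,1)$, where the $w_i$ and the $s_i$ are general. Since $J$ is free, the $w_i$ are the theta hyperplanes with characteristics $J$ of a general curve $C_0$. The function $w_a/w_b$ is nonconstant on $C_0$, so it takes the value $s_a/s_b$ at some point $[x]$, which is general. We can then choose $\sigma$ so that
$$(s_a:s_b:s_c)=\bigl((e_2-e_1)w_a(x):(e_2-e_1)w_b(x):(e_3-e_1)w_c(x)\bigr).$$
After rescaling the last coordinate, Lemma \ref{tail} gives $\Delta\subset X$. By Corollary \ref{indep}, $X\ne\Delta$. As $X$ is irreducible, it is the whole space.
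\end{proof}

\begin{theorem}\label{free}
For every $g\ge3$ there are free systems, with at least $2^{(g+4)(g-3)/2}$ distinct Gram matrices. For large $g$ every full system is free.
\end{theorem}

\begin{proof}
In genus $3$ an Aronhold set is free, by Aronhold's theorem. For fixed $a,b,c$ the matrix $B(J^+)$ determines $B(J)$. So Lemma \ref{many} and Proposition \ref{step} give at least $2^{4+5+\dots+g}$ Gram matrices in genus $g$.

An alternating matrix of size $h+3$ and rank at most $12$ is a sum of six decomposable ones, so there are at most $2^{12(h+3)}$ such matrices. Hence in some genus $h$ there is a free system $J_0$ with $\rk B(J_0)\ge14$. The last claim follows from Propositions \ref{steer} and \ref{step}.
\end{proof}

Let $d_g$ be the number of canonical curves having $g+4$ given general hyperplanes among their theta hyperplanes.

\begin{prop}\label{count}
There is an absolute constant $c$ such that
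$$2^{(g+4)(g-3)/2}\le d_g\le N^{g+4}\,g^{8g}\,c^g.$$
\end{prop}

\begin{proof}
Every curve has finitely many theta hyperplanes. Counting dimensions, we see that $d_g$ is finite and that the curves counted avoid any given proper closed subset of $\K$. In particular they have no automorphisms. A curve and an ordered tuple of its theta hyperplanes determine the Gram matrix, so the lower bound follows from Theorem \ref{free}.

For vectors $v_1,\dots,v_{g+4}\in\C^g$, let $D_{jk}$ be the determinant of $v_1,\dots,v_g$ with $v_j$ replaced by $v_k$. The $3g-3$ ratios
\begin{equation}\label{cross}
\frac{D_{jk}\,D_{1,g+1}}{D_{1k}\,D_{j,g+1}},\qquad2\le j\le g,\quad g+2\le k\le g+4,
\end{equation}
classify tuples of hyperplanes in general linear position up to projectivities.

Let $Y$ be the closure of the locus of Jacobians in the Satake compactification of $\mathcal A_g(4,8)$. Let $L$ be the ample class of modular forms of weight one, and let $\nu$ be the degree of $\mathcal A_g(4,8)$ over $\mathcal A_g$. By the Torelli theorem, $L^{3g-3}\cdot Y=\nu\,\lambda^{3g-3}$, where $\lambda$ is the Hodge class on $\overline M_g$.

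Fix one of the $N^{g+4}$ tuples $J$ of odd characteristics and take the corresponding gradients as the $v_i$. Equating \eqref{cross} to its value on the given hyperplanes yields $3g-3$ equations of weight $g+2$ on $Y$. By B\'ezout's inequality they have at most $(g+2)^{3g-3}\nu\lambda^{3g-3}$ isolated solutions. Each curve counted by $d_g$ gives $\nu$ pairs consisting of a tuple $J$ and a solution, and these solutions are isolated because $d_g$ is finite. Distinct curves give distinct pairs, since the hyperplanes fix the embedding. Therefore
$$d_g\le N^{g+4}(g+2)^{3g-3}\lambda^{3g-3}.$$
Both $\lambda$ and $\kappa_1-\lambda=11\lambda-\delta$ are nef \cite{CH}, so $\lambda^{3g-3}\le\kappa_1^{3g-3}$. By \cite[Corollary 1]{ST}, $\kappa_1^{3g-3}\le c_1^g\,(2g)!\,(3g-3)!$ for some constant $c_1$. The upper bound follows.
\end{proof}

\begin{corollary}\label{lower}
For $g\ge4$, no set of $g+4$ theta hyperplanes determines the general canonical curve.
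\end{corollary}

\begin{proof}
Let $J$ be the tuple of their characteristics. If $\pi_J$ is not dominant, its fibres have positive dimension. If it is dominant, the hyperplanes are general and $d_g>1$.
\end{proof}

\section{The matrix of variations}

Let $V$ be the space of linear forms on $\C^g$, and let $\ell\in V$ define a theta hyperplane of $C\in\K$. By semicontinuity and the invariance of parity, the condition $h^0=1$ persists near $C$, so the hyperplane moves holomorphically with the curve. For $\xi\in T_C\K$ its derivative $\p_\xi\ell\in V$ is defined modulo $\ell$. Hence, for $x,y\in\C^g$, the number
$$\ell[x,y;\xi]=\ell(x)\,\p_\xi\ell(y)-\ell(y)\,\p_\xi\ell(x)$$
is well defined, and it is multiplied by $t^2$ when $\ell$ is multiplied by $t$. Every $A\in{\rm End}(V)$ gives an infinitesimal projectivity $\xi_A\in T_C\K$, with $\p_{\xi_A}\ell=A\ell$ for all theta hyperplanes.

\begin{definition}
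The \emph{matrix of variations} $\M(C)$ has one row for each theta hyperplane $\ell$ of $C$, one column for each $(x,y,z,\xi)\in(\C^g)^3\times T_C\K$, and entries $\ell(z)\,\ell[x,y;\xi]$.
\end{definition}

The rows are defined up to scalars. The columns with $\xi=\xi_A$ span the restrictions of all the cubic forms in $\ell$. In particular no row is zero.

\begin{prop}\label{rows}
Let $C$ be general. A linear combination of columns of $\M(C)$ which vanishes in $g^8$ rows vanishes in every row.
\end{prop}

\begin{proof}
The $\xi_A$ form a subspace of codimension $3g-3$ in $T_C\K$. For fixed $\xi$ the entry is trilinear in $x,y,z$, it is skew in $x,y$, and its cyclic sum is zero. The corresponding columns thus span a space of dimension at most $g\binom g2-\binom g3=g(g^2-1)/3$. So
$$\rk\M(C)\le\binom{g+2}3+(g-1)\,g\,(g^2-1)<g^4.$$
The rank of a set of rows at the general point of $\K(2)$ is invariant under the Galois group $\Sp(2g,\F_2)$, which is doubly transitive on the rows. By Lemma \ref{uniform}, any $g^8$ rows span all the others.
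\end{proof}

The curve can be read in the relations among the columns.

\begin{prop}\label{cube}
Let $C\in\K$ and $p\in C$. There are vectors $x,y$ spanning the tangent line at $p=[x]$, and a vector $\xi\in T_C\K$, such that
\begin{equation}\label{key}
\ell(x)\,\ell[x,y;\xi]=\ell(y)^3
\end{equation}
for every theta hyperplane $\ell$ of $C$.
\end{prop}

\begin{proof}
Identify $V$ with $H^0(C,K_C)$, choose a coordinate $z$ centred at $p$, and write $\ell=(a_0+a_1z+\cdots)\,dz$. The $a_j$ are linear functions of $\ell\in V$. Define $x,y$ by $a_0=\ell(x)$ and $a_1=\ell(y)$. They are independent and span the tangent line.

Consider the Schiffer variation at $p$. This is the deformation over $\C[\epsilon]/(\epsilon^2)$ which glues a disc to $C\setminus\{p\}$ by $z\mapsto z+\epsilon/z$. For $\mu=1$ or $\frac12$, an extension of a form $f\,dz^\mu$ to the deformed curve is given outside $p$ by $f+\epsilon\tilde f$, where $\tilde f$ is holomorphic outside $p$ and has at $p$ the polar part of
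$$f'/z-\mu f/z^2.$$
Choose extensions $\ell+\epsilon\tilde\ell$ depending linearly on $\ell\in V$. They embed the deformed curve, and so define $\xi_0\in T_C\K$.

Now let $\ell=h^2$ be a theta hyperplane, where $h=(h_0+h_1z+\cdots)\,dz^{1/2}$ is a section of the theta characteristic. Since $h^0=1$ near $C$, the section extends, say to $h+\epsilon k$, and
$$k=\left(-\frac{h_0}{2z^2}+\frac{h_1}{2z}+k_0+k_1z+\cdots\right)dz^{1/2},\qquad2hk=\tilde\ell+\p_{\xi_0}\ell.$$
The differential $k^2$ has no pole outside $p$, so its residue vanishes. This means that $h_0k_1=h_1k_0$. The coefficients of $z^0$ and $z^1$ in $2hk$ are therefore
$$b_0=2h_0k_0+h_1^2-h_0h_2,\qquad b_1=4h_1k_0+h_1h_2-h_0h_3.$$
Moreover $a_0=h_0^2$, $a_1=2h_0h_1$, $a_2=h_1^2+2h_0h_2$ and $a_3=2h_0h_3+2h_1h_2$. Hence
$$b_0+a_2=2h_0k_0+2h_1^2+h_0h_2,\qquad b_1+\tfrac12a_3=4h_1k_0+2h_1h_2,$$
and so
\begin{equation}\label{calc}
a_0\Bigl(a_0\bigl(b_1+\tfrac12a_3\bigr)-a_1\bigl(b_0+a_2\bigr)\Bigr)=-4h_0^3h_1^3=-\tfrac12a_1^3.
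\end{equation}
From $2hk=\tilde\ell+\p_{\xi_0}\ell$ we also get
$$b_0+a_2=\p_{\xi_0}\ell(x)+\alpha(\ell),\qquad b_1+\tfrac12a_3=\p_{\xi_0}\ell(y)+\beta(\ell),$$
where $\alpha,\beta$ are linear functions on $V$ which do not depend on the theta characteristic. Choose $A\in{\rm End}(V)$ with $(A\ell)(x)=\alpha(\ell)$ and $(A\ell)(y)=\beta(\ell)$. Then \eqref{calc} is \eqref{key} for $\xi=-2(\xi_0+\xi_A)$.
\end{proof}

\section{Determining the curve}

Suppose that the curves sharing $g^8$ theta hyperplanes with some other canonical curve are Zariski dense in $\K$. We shall reach a contradiction.

The data of two distinct curves, with $g^8$ pairs of theta characteristics having $h^0=1$ and defining distinct common hyperplanes, form a scheme of finite type. By assumption it dominates $\K$ through the first curve. So it has a holomorphic section over a small ball $\Omega$ consisting of general curves. We obtain a holomorphic map $\varphi\colon\Omega\to\K$ with $\varphi(C)\ne C$, and $g^8$ theta hyperplanes $\ell_i$ common to $C$ and $\varphi(C)$ and varying holomorphically. By the chain rule,
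\begin{equation}\label{chain}
\ell_i[x,y;\xi]=\ell_i[x,y;d\varphi(\xi)],
\end{equation}
where the left side is computed on $C$ and the right side on $\varphi(C)$.

First, $d\varphi$ is invertible. Indeed, if $d\varphi(\xi)=0$, then by \eqref{chain} all the columns $(x,y,z,\xi)$ of $\M(C)$ vanish in $g^8$ rows. By Proposition \ref{rows} they are zero, so no theta hyperplane of $C$ moves in the direction $\xi$. But the map $(H_q)_{q\ {\rm odd}}$ is generically finite onto its image by Theorem \ref{free}, hence immersive at a general point. So $\xi=0$.

Thus $\varphi$ is open, and we can choose $C\in\Omega$ so that $C'=\varphi(C)$ is general too. Let $p$ be any point of $C'$. Take $x,y$ and $\xi'\in T_{C'}\K$ as in Proposition \ref{cube}, and put $\xi=d\varphi^{-1}(\xi')$. The function
$$\ell\longmapsto\ell(x)\,\ell[x,y;\xi]-\ell(y)^3$$
on the theta hyperplanes of $C$ is a linear combination of columns of $\M(C)$. By \eqref{key} and \eqref{chain} it vanishes at the $\ell_i$. By Proposition \ref{rows} it vanishes at every theta hyperplane $\ell$ of $C$. In particular $\ell(x)=0$ implies $\ell(y)=0$.

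Since $p$ was arbitrary, every theta hyperplane of $C$ is tangent to $C'$ wherever it meets it. By Lemma \ref{strata} it is a theta hyperplane of $C'$. The two curves then have the same $N$ theta hyperplanes, and Theorem \ref{CS} gives $C=C'$. This contradiction proves the following.

\begin{theorem}\label{any}
A general canonical curve of genus $g$ has fewer than $g^8$ theta hyperplanes in common with any other canonical curve. Hence it is determined by any $g^8$ of its theta hyperplanes.
\end{theorem}

The inequality $g^8<N$ holds from $g=17$ on. If a small proportion of exceptional sets is allowed, the number drops to about $2g$.

\begin{theorem}\label{most}
Let $g$ be large, let $m=\lceil2g+9\log_2g\rceil$, and let $C$ be a general canonical curve of genus $g$. The proportion of the sets of $m$ theta hyperplanes of $C$ which do not determine $C$ is at most $2^{6-g}$.
\end{theorem}

\begin{proof}
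Choose $m$ odd characteristics independently and uniformly. Allowing repetitions can only increase the probability of failure. The affine span of $j$ characteristics has at most $2^{j-1}$ elements. So the first $g+4$ of them form a full system, except with probability at most $2^{g+3}/N\le2^{5-g}$.

Assume that they do. The system is free by Theorem \ref{free}, so its hyperplanes are general, and they are theta hyperplanes of exactly $d_g$ canonical curves. Let $C'\ne C$ be one of these. By Theorem \ref{any}, each of the remaining $m-g-4$ hyperplanes is a theta hyperplane of $C'$ with probability less than $g^8/N$. By Proposition \ref{count}, the probability that some $C'$ has all of them is at most
$$d_g\left(\frac{g^8}N\right)^{m-g-4}\le N^{2g+8-m}\,g^{8m}\,c^g.$$
Since $N\ge2^{2g-2}$, the base two logarithm of the right side is at most
$$-(9\log_2g-8)(2g-2)+16g\log_2g+O(g)=-2g\log_2g+O(g).$$
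For large $g$ this is less than $5-g$, and the claim follows.
\end{proof}

Together with Corollary \ref{lower}, this gives the order of growth we were looking for.

\begin{corollary}
For large $g$, the least number $m_g$ of theta hyperplanes which determine a general canonical curve of genus $g$ satisfies
$$g+5\le m_g\le\lceil2g+9\log_2g\rceil.$$
\end{corollary}

We expect that $m_g=g+5$ for large $g$, but we have not proved it. Our arguments rely on the full monodromy group, so they do not decide whether \emph{every} canonical curve of genus $g\ge4$ is determined by its set of theta hyperplanes.

\end{document}
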